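\documentclass[conference,a4paper]{IEEEtran}

\usepackage{cite}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bv}{{\bf b}}
\newcommand{\kv}{{\bf k}}
\newcommand{\sv}{{\bf s}}
\newcommand{\tv}{{\bf t}}
\newcommand{\uv}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\wv}{{\bf w}}
\newcommand{\xv}{{\bf x}}
\newcommand{\yv}{{\bf y}}
\newcommand{\zv}{{\bf z}}
\newcommand{\zerov}{{\bf 0}}
\newcommand{\Gm}{{\bf G}}
\newcommand{\Hm}{{\bf H}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\SNR}{{\sf SNR}}
\newcommand{\INR}{{\sf INR}}
\newcommand{\Csum}{C_{\rm sum}}
\newcommand{\dsum}{d_{\rm sum}}

\newtheorem{theorem}{Theorem}

\begin{document}
\sloppy

\title{An Elementary Derivation of the Generalized Degrees of Freedom of the Network-Coded Cognitive Interference Channel}
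\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Network-Coded cognitive interference channel (CIC), one transmitter holds both messages and the other holds only their sum over a finite field. Hong and Caire showed that the Gaussian version has $1+\rho$ sum generalized degrees of freedom (GDoF), where $\INR=\SNR^\rho$. Their proof combines Dirty Paper Coding with Compute-and-Forward, and rests on the existence of good nested lattices. We give a short self-contained proof that needs none of these coding theorems. Achievability follows from one triangular linear precoder and one union bound over a random generator matrix. We also show that the formula has exactly one exception: if $\rho=1$ and the channel matrix is singular, the sum GDoF is $1$.
\end{abstract}

\section{Introduction}

Base stations that share a wired backhaul may learn something about each other's messages and use it against interference. The basic model is the two-user Cognitive Interference Channel (CIC), in which a ``cognitive'' transmitter holds both messages and a ``primary'' transmitter holds its own. Its capacity is known under strong interference \cite{Maric} and under weak interference at the primary receiver \cite{Wu,Jovicic}. In the Gaussian case it is always known to within a constant gap \cite{Rini}.

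A backhaul that runs linear network coding \cite{Ho} delivers combinations of messages. This led Hong and Caire \cite{HC} to the Network-Coded CIC, in which the primary transmitter holds the finite-field sum of the two messages. Their main theorem states that the sum Generalized Degrees of Freedom (GDoF), in the sense of \cite{Etkin}, equal $1+\rho$.

The only proofs we know are in \cite{HC} and in its extended version \cite{HC-long}. Both protect receiver 1 by Dirty Paper Coding (DPC) \cite{Zamir} and serve receiver 2 by a precoded form of Compute-and-Forward (CoF) \cite{Nazer}. They therefore depend on nested lattices that are good for both shaping and coding \cite{Erez}, and on the accompanying analysis of dithering and MMSE scaling. The existence proof for such lattices was simplified in \cite{Ordentlich}, but it remains a substantial argument. We ask: \emph{Does the GDoF theorem need any of this machinery?}

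Our contribution is a proof that it does not. The primary signal that aligns with the cognitive codeword at receiver 2 turns out to be weak enough to be cancelled at receiver 1 by plain subtraction. This costs a bounded factor in power, so DPC can be dropped. Each receiver then sees a scaled integer vector in purely Gaussian noise. Since a constant loss in rate is harmless, a union bound completes the proof, with no shaping, dithering or typicality argument.

The ingredients have precedents. Scaling the primary signal for alignment, and cancelling the unwanted message modulo a prime, are ideas of \cite{HC}. Our precoder is a complex counterpart of the distributed zero-forcing used for finite-field channels in \cite[Theorem 1]{HC-long}. It is also an instance of the integer-forcing beamforming of \cite{HC-DAS}, with the diagonal scaling of \cite{Silva}, which were designed for fully cooperating antennas. Averaging over linear codes and their lifts to the integers is classical \cite{Gallager,Loeliger}, and scalar constellations with linear codes were used for CoF in \cite{HC-DAS,Niesen}. Our converse is a condensed form of the one in \cite{HC}. What we add is the observation that linear precoding attains the full GDoF of this channel, and the short proof that results.

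\section{Preliminaries}

We fix the model and the code ensemble, and recall two textbook inequalities. Logarithms are to base 2.

\subsection{System Model}

Over $n$ channel uses, receiver $\ell\in\{1,2\}$ observes
\begin{equation}\label{eq:channel}
\yv_\ell=c_{\ell1}\xv_1+c_{\ell2}\xv_2+\zv_\ell\in\CC^n .
\end{equation}
The gains $c_{\ell k}\in\CC$ are fixed and known everywhere. The noise $\zv_\ell$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries and is independent of the messages. The inputs satisfy $\EE\|\xv_k\|^2\le n$.

Let $p$ be a prime and $q=p^2$. The messages $\wv_1,\wv_2$ are independent, and $\wv_\ell$ is uniform on the zero-padded subspace
\[
\Wc_\ell=\FF_q^{r_\ell}\times\{0\}^{r-r_\ell},\qquad r=\max\{r_1,r_2\}.
\]
The cognitive input $\xv_1$ is a function of $(\wv_1,\wv_2)$. The primary input $\xv_2$ is a function of the sum $\sv=\wv_1\oplus\wv_2\in\FF_q^r$ alone. Any other combination with two non-zero coefficients reduces to this one by rescaling the messages.

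Receiver $\ell$ estimates $\wv_\ell$ from $\yv_\ell$. We call $(R_1,R_2)$ achievable if, along some sequence of codes with $n\to\infty$, we have $\frac1n\log|\Wc_\ell|\to R_\ell$ and both error probabilities vanish. The sum capacity $\Csum$ is the supremum of $R_1+R_2$ over achievable pairs.

As in \cite{HC}, the prime $p$ is chosen together with the code. There it comes from the construction of \cite{Nazer}, in which $p$ grows with $n$. Here every prime above a threshold independent of $n$ will do, and the converse holds for every field.

\subsection{Random Linear Codes}

Only the addition of $\FF_q$ matters, so we view messages as row vectors in $\ZZ_p^{2r}$. We view $\ZZ^{2n}$ as a subset of $\CC^n$ by pairing coordinates into real and imaginary parts. The symbol $\equiv$ denotes congruence modulo $p$.

Let $\Gm$ be a uniformly random $2r\times2n$ matrix over $\ZZ_p$, independent of the messages and the noise. For $\wv\ne\zerov$ the vector $\wv\Gm$ is uniform on $\ZZ_p^{2n}$, so
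\begin{equation}\label{eq:uniform}
\PP(\kv\equiv\wv\Gm)=p^{-2n}\quad\text{for every }\kv\in\ZZ^{2n}.
\end{equation}
Let $f(\wv)\in\ZZ^{2n}$ be the representative of $\wv\Gm$ with coordinates in $(-p/2,p/2]$. Its complex entries have modulus at most $p$.

\subsection{Two Gaussian Inequalities}

Let $\zv\in\CC^n$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries. For fixed $\bv\in\CC^n$,
\begin{equation}\label{eq:tail}
\PP(\|\zv-\bv\|\le\|\zv\|)\le e^{-\|\bv\|^2/4}.
\end{equation}
This is trivial for $\bv=\zerov$. Otherwise the event says that the real component of $\zv$ along $\bv$, which is $\mathcal{N}(0,1/2)$, is at least $\|\bv\|/2$, and (\ref{eq:tail}) is the usual tail bound.

If $\xv$ is independent of $\zv$ and $\EE\|\xv\|^2\le nP$, then
\begin{equation}\label{eq:maxent}
h(\xv+\zv)-h(\zv)\le n\log(1+P),
\end{equation}
because the white Gaussian law maximizes differential entropy for a given second moment \cite{Cover}.

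\section{An Achievable Rate Region by Linear Precoding}\label{sec:scheme}

Assume that $c_{11}$, $c_{21}$ and $\Delta=c_{11}c_{22}-c_{12}c_{21}$ are non-zero. Fix any prime $p\ge\max\{|c_{11}|,|c_{21}|\}$, and put
\begin{equation}\label{eq:kappa}
\kappa=1+\frac{|c_{21}|\,(|c_{11}|+|c_{12}|)}{|\Delta|}.
\end{equation}
Given $R_1,R_2\ge0$, take $r_\ell=\lfloor nR_\ell/\log q\rfloor$. The scheme uses the two codewords $\uv=f(\wv_1)$ and $\vv=f(\sv)$.

\begin{itemize}
\item The primary transmitter knows $\vv$ and sends
\[
\xv_2=-\frac{1}{\kappa p}\,\frac{c_{11}c_{21}}{\Delta}\,\vv .
\]
\item The cognitive transmitter knows $\uv$ and $\vv$ and sends
\[
\xv_1=\frac{1}{\kappa p}\Big(\uv+\frac{c_{12}c_{21}}{\Delta}\,\vv\Big).
\]
\end{itemize}
By (\ref{eq:kappa}), every transmitted symbol has modulus at most $1$, whatever $\Gm$ and the messages are. Substitution in (\ref{eq:channel}) gives
\[
\yv_1=\frac{c_{11}}{\kappa p}\,\uv+\zv_1,\qquad
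\yv_2=-\frac{c_{21}}{\kappa p}\,(\vv-\uv)+\zv_2 .
\]
Since $\uv\equiv\wv_1\Gm$ and $\vv-\uv\equiv\wv_2\Gm$, both outputs have the form
\[
\yv_\ell=a_\ell\tv_\ell+\zv_\ell,\qquad
\tv_\ell\equiv\wv_\ell\Gm,\qquad
|a_\ell|=\frac{|c_{\ell1}|}{\kappa p},
\]
with $\tv_\ell\in\ZZ^{2n}$ and a known scalar $a_\ell$.

Among all pairs $(\wv,\tv)\in\Wc_\ell\times\ZZ^{2n}$ with $\tv\equiv\wv\Gm$, receiver $\ell$ picks one that minimizes $\|\yv_\ell-a_\ell\tv\|$, and outputs its first component. The true pair $(\wv_\ell,\tv_\ell)$ is a candidate. If the output is wrong, subtracting the true pair from the chosen one gives $\wv\in\Wc_\ell\setminus\{\zerov\}$ and $\kv\in\ZZ^{2n}$, possibly $\kv=\zerov$, such that
\[
\kv\equiv\wv\Gm\qquad\text{and}\qquad\|\zv_\ell-a_\ell\kv\|\le\|\zv_\ell\| .
\]
For fixed $(\wv,\kv)$ these two events are independent. By (\ref{eq:uniform}), (\ref{eq:tail}) and the union bound, the error probability averaged over $\Gm$ satisfies
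\begin{align*}
\overline{P}_{e,\ell}
&\le|\Wc_\ell|\,p^{-2n}\sum_{\kv\in\ZZ^{2n}}e^{-|a_\ell|^2\|\kv\|^2/4}\\
&=|\Wc_\ell|\Big(\frac1p\sum_{m\in\ZZ}e^{-|a_\ell|^2m^2/4}\Big)^{2n}\\
&\stackrel{(a)}{\le}2^{nR_\ell}\Big(\frac1p+\frac{2\sqrt\pi\,\kappa}{|c_{\ell1}|}\Big)^{2n}
\stackrel{(b)}{\le}\Big(2^{R_\ell}\,\frac{25\kappa^2}{|c_{\ell1}|^2}\Big)^{n}.
\end{align*}
In $(a)$ the term $m=0$ equals $1$, and the remaining terms sum to at most $\int_{-\infty}^{\infty}e^{-|a_\ell|^2x^2/4}\,dx=2\sqrt\pi/|a_\ell|$. Step $(b)$ uses $1/p\le\kappa/|c_{\ell1}|$ and $1+2\sqrt\pi<5$.

For each $n$, some fixed $\Gm$ makes the sum of the two error probabilities at most $\overline{P}_{e,1}+\overline{P}_{e,2}$. This establishes our first result.

\begin{theorem}\label{thm:rates}
Let $c_{11}c_{21}\Delta\ne0$ and let $\kappa$ be as in (\ref{eq:kappa}). Every pair $(R_1,R_2)$ with
\[
0\le R_\ell<\log\frac{|c_{\ell1}|^2}{25\kappa^2},\qquad\ell=1,2,
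\]
is achievable on the Gaussian Network-Coded CIC, with any prime $p\ge\max\{|c_{11}|,|c_{21}|\}$.
\hfill\IEEEQED
\end{theorem}

\section{Generalized Degrees of Freedom}

We now take the symmetric high-SNR scaling of \cite{Etkin,HC}. Fix $\rho>0$ and a matrix $\Hm=[h_{\ell k}]\in\CC^{2\times2}$ with non-zero entries. Set $\INR=\SNR^\rho$ and
\begin{equation}\label{eq:scaling}
\begin{bmatrix}c_{11}&c_{12}\\ c_{21}&c_{22}\end{bmatrix}
=\begin{bmatrix}h_{11}\sqrt{\SNR}&h_{12}\sqrt{\INR}\\ h_{21}\sqrt{\INR}&h_{22}\sqrt{\SNR}\end{bmatrix}.
\end{equation}
The quantity of interest is
\[
\dsum(\rho)=\lim_{\SNR\to\infty}\frac{\Csum}{\log\SNR}.
\]
Below, $O(\cdot)$ refers to $\SNR\to\infty$, with constants that depend only on $\Hm$ and $\rho$.

\begin{theorem}[{cf.\ \cite[Theorem 2]{HC}}]\label{thm:GDoF}
If $\rho\ne1$ or $\det\Hm\ne0$, then $\Csum=(1+\rho)\log\SNR+O(1)$, and in particular
\[
\dsum(\rho)=1+\rho .
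\]
If $\rho=1$ and $\det\Hm=0$, then $\dsum(1)=1$.
\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app:proof} evaluates Theorem~\ref{thm:rates} under (\ref{eq:scaling}) and proves the matching upper bounds.
\end{IEEEproof}

The singular case is not set apart in the statement in \cite{HC}, but the proof there excludes it implicitly: the integer $\gamma$, which that proof needs to stay bounded, diverges when $\rho=1$ and $\det\Hm=0$. Theorem~\ref{thm:GDoF} gives the formula $1+\rho$ in every case in which it is true.

It may seem surprising that DPC is unnecessary for $\rho>1$. In that regime $|c_{12}|\gg|c_{11}|$, so the cognitive transmitter could not subtract a full-power primary signal at receiver 1. But alignment at receiver 2 calls for a primary amplitude of order $|c_{11}c_{21}/\Delta|$, that is, $\SNR^{(1-\rho)/2}$. Such a signal reaches receiver 1 with amplitude of order $\sqrt{\SNR}$, which the direct link can cancel.

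\section{Concluding Remarks}

The sum GDoF of the Gaussian Network-Coded CIC is attained by a linear code on a square constellation, followed by a linear precoder. The proof uses only the Gaussian tail bound, the Gaussian entropy bound and Fano's inequality. The resulting codes are deterministic, meet a peak power constraint, have exponentially small error probability, and work over a field that does not grow with the block length. The price is an additive loss in rate. In particular, DPC gives user 1 its exact interference-free rate at finite SNR \cite[Theorem 1]{HC}, which our scheme does not.

\appendices
\section{Proof of Theorem \ref{thm:GDoF}}\label{app:proof}

Put $M=\max\{\SNR,\INR\}$, so that every gain is $O(\sqrt M)$.

\subsection{Achievable scheme}

We have $\Delta=h_{11}h_{22}\SNR-h_{12}h_{21}\INR$. Thus $|\Delta|/M$ tends to $|h_{11}h_{22}|$, $|\det\Hm|$ or $|h_{12}h_{21}|$ according as $\rho<1$, $\rho=1$ or $\rho>1$. Outside the singular case this limit is positive, so $\kappa=O(1)$ by (\ref{eq:kappa}). For large $\SNR$, Theorem~\ref{thm:rates} then gives an achievable pair
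\[
R_1=\log\SNR-O(1),\qquad R_2=\log\INR-O(1),
\]
whose sum is $(1+\rho)\log\SNR-O(1)$.

\subsection{Converse}

Let $(R_1,R_2)$ be achievable and let $\ell\in\{1,2\}$. Fano's inequality gives $H(\wv_\ell|\yv_\ell)=o(n)$. However the inputs are correlated, the signal at receiver $\ell$ has power at most $(|c_{\ell1}|+|c_{\ell2}|)^2$. So (\ref{eq:maxent}) yields
\begin{equation}\label{eq:cut}
I(\wv_1,\wv_2;\yv_\ell)\le n\log\big(1+(|c_{\ell1}|+|c_{\ell2}|)^2\big).
\end{equation}
The left side is at least $nR_\ell-o(n)$, and therefore
\begin{equation}\label{eq:max}
\max\{R_1,R_2\}\le\log M+O(1).
\end{equation}

Next, the pair $(\sv,\wv_\ell)$ determines both messages, and $\sv$ takes at most $q^r=\max\{|\Wc_1|,|\Wc_2|\}$ values. Hence
\begin{align*}
n(R_1+R_2)&=H(\sv)+H(\wv_\ell|\sv)+o(n)\\
&\le n\max\{R_1,R_2\}+I(\wv_\ell;\yv_\ell|\sv)+o(n).
\end{align*}
Since $\xv_2$ is a function of $\sv$,
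\begin{align*}
I(\wv_\ell;\yv_\ell|\sv)&=h(c_{\ell1}\xv_1+\zv_\ell\,|\,\sv)-h(\zv_\ell)\\
&\le n\log(1+|c_{\ell1}|^2),
\end{align*}
where we dropped the conditioning and used (\ref{eq:maxent}). Take $\ell=1$ if $\rho\ge1$ and $\ell=2$ otherwise. With (\ref{eq:max}), we obtain
\begin{align*}
R_1+R_2&\le\log M+\log\min\{\SNR,\INR\}+O(1)\\
&=(1+\rho)\log\SNR+O(1).
\end{align*}
If the nodes share randomness independent of the messages and the noise, such as dithers, the same steps apply with every entropy conditioned on it.

\subsection{The singular case}

Let $\rho=1$ and $\det\Hm=0$. The rows of (\ref{eq:scaling}) are proportional, so for some $\ell$ the other row is $\lambda$ times row $\ell$, with $|\lambda|\le1$. Receiver $\ell$ can form $\lambda\yv_\ell+\sqrt{1-|\lambda|^2}\,\zv'$, where $\zv'$ is a fresh copy of the noise. Jointly with the messages, this vector has the same law as the other receiver's output. Receiver $\ell$ can therefore decode both messages, and Fano's inequality with (\ref{eq:cut}) gives $R_1+R_2\le\log\SNR+O(1)$.

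Conversely, silence the primary transmitter and take $R_2=0$. This leaves a point-to-point Gaussian channel of capacity $\log(1+|h_{11}|^2\SNR)$ \cite{Cover}. Hence $\dsum(1)=1$.
\hfill\IEEEQED

\end{document}
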